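\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The Canonical Gr\"{o}bner Cover via Generic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\IY}{\mathcal{I}_Y}
\newcommand{\oI}{\overline{I}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\maketitle

\begin{abstract}
An ideal $I\subset A[x_1,\ldots,x_n]$, with $A$ noetherian, has a reduced Gr\"{o}bner basis over each residue field
of $A$. Wibmer showed that these bases fit together canonically: every locally closed subset of $\Spec(A)$ has exactly
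one irreducible, small and locally maximal Gr\"{o}bner cover. We give a short proof of this theorem in full generality.
The largest parametric set with generic point $\p$ is read off from the single Gr\"{o}bner basis at $\p$. The
conditions on the cover then become a recursive definition of its set of generic points, which gives existence and
uniqueness together. We also give a direct proof of Wibmer's theorem on homogeneous ideals.
\end{abstract}

\section*{Introduction}

Consider an ideal $I$ of $A[x]=A[x_1,\ldots,x_n]$, where $A$ is a commutative noetherian ring, and fix a term order.
At each point $\p\in\Spec(A)$ the ideal specializes to an ideal over the residue field $k(\p)$, and so it has a reduced
Gr\"{o}bner basis $G(\p)$. Wibmer \cite{wibmer} calls a locally closed set $Y$ parametric if the bases $G(\p)$,
$\p\in Y$, are the values of finitely many sections of the sheaf that $I$ induces on $Y$, each with a constant leading
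term. His main result (\cite{wibmer}, theorem 11) singles out one finite cover of the base by parametric sets. The
purpose of this article is to prove that result more simply.

The original proof first develops a theory of parametric sets that may be reducible. It passes through monic ideals, a
criterion on stalks, pseudo division, lucky primes, a gluing construction and a comparison of sheaves by primary
decomposition. The cover is then built in layers from a descending chain of constructible sets, and termination, local
maximality, smallness and uniqueness are verified one after another.

We replace this by two observations. First, every parametric set that occurs in the theorem is irreducible. A section
over such a set is a single polynomial over the residue field of the generic point, so the only possible Gr\"{o}bner
basis over the set is known in advance and nothing has to be constructed or glued. Second, covering and smallness are the
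two directions of one equivalence, and this equivalence decides whether a prime is the generic point of a member of the
cover in terms of strictly smaller primes. It therefore has exactly one solution, and only finiteness is left to check.

Several ingredients are known. The open set $W(\p)$ used below is the complement of the zero set of Weispfenning's
discriminant ideal \cite{weispfenning}, and the statement of our theorem \ref{criterion} is the irreducible case of
theorems 7 and 8 of \cite{wibmer} taken together. Lemma \ref{special} is a standard fact on specialization (cf.\
\cite{kalkbrener}, \cite{pauer}); its proof by a lift with least leading term is that of Bayer, Galligo and Stillman
(\cite{bgs}, proposition 3.13). The recursion is the argument of von Neumann and Morgenstern that a strictly acyclic
relation has a unique solution, now called a kernel (\cite{vnm}, see also \cite{richardson}). Our contribution is the
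direct proof of theorem \ref{criterion} and the recognition of the cover as such a kernel. Later work on Gr\"{o}bner
covers (\cite{mw}, \cite{montes}) is directed at algorithms and builds on the homogeneous case. We know of no earlier
proof of the main theorem other than Wibmer's.\\

\noindent Section \ref{secparametric} \emph{(Parametric sets)} recalls the definition and describes the sections over an
irreducible set. Section \ref{secgeneric} \emph{(Specializing the generic basis)} determines all irreducible parametric
sets. The main theorem is proved in section \ref{seccovers} \emph{(Gr\"{o}bner covers)}, which ends with a supplement on
the projective case. No result of \cite{wibmer} is used.

\subsection*{Preliminaries and notation}

The ring $A$ is commutative and noetherian with identity. We write $\lt(P)$ for the leading term (a power product) and
$\lc(P)$ for the leading coefficient of a nonzero polynomial $P$, and $\lt(F)$ for the set of leading terms of the nonzero
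elements of a set $F$. For $\p\in\Spec(A)$ let $\sigma_\p$ be the natural map to $k(\p)[x]$ from $A[x]$, or from
$(A/\ida)[x]$ when $\ida\subset\p$. Let $I(\p)$ be the ideal of $k(\p)[x]$ generated by $\sigma_\p(I)$, and $G(\p)$ its
reduced Gr\"{o}bner basis, which is empty if $I(\p)=0$. Since $\sigma_\p(I)$ is an ideal of $(A/\p)[x]$, clearing
denominators gives
\begin{equation}\label{denom}
f\in I(\p)\ \Longrightarrow\ sf\in\sigma_\p(I)\text{ for some } s\in A\sm\p.
\end{equation}

The closure of $\{\p\}$ is $\V(\p)=\{\q;\ \q\supset\p\}$. A locally closed set $Y\subset\Spec(A)$ is open in
$\overline{Y}$, so
\begin{equation}\label{open}
\p\in\overline{Y}\ \Longrightarrow\ Y\cap\V(\p)\text{ is open in }\V(\p),\text{ and contains $\p$ if nonempty.}
\end{equation}
In particular, if $Y$ is irreducible, it contains the prime $\p$ with $\overline{Y}=\V(\p)$, its \emph{generic point}.

Besides the existence and uniqueness of reduced Gr\"{o}bner bases over a field, the main proof uses one textbook
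theorem: every prime of a noetherian ring has finite height (\cite{am}, corollary 11.12). This is only a convenience,
as the remark after theorem \ref{main} shows.

\begin{ex}
Let $A=\mathbb{Q}[u]$ and $I=\langle ux\rangle$. The generic basis $G(\langle 0\rangle)=\{x\}$ has no denominators, yet
it does not specialize to the basis of $I(\langle u\rangle)=0$. The reason is that $sx\in I$ forces $u$ to divide $s$.
So one should look at the scalars that carry the generic basis into $I$, and not merely into $A[x]$.
\end{ex}

\section{Parametric sets}
\label{secparametric}

For a locally closed set $Y$ write $\overline{Y}=\V(\ida)$ with $\ida$ radical, and let $\oI$ be the image of $I$ in
$(A/\ida)[x]$. The $A/\ida$-module $\oI$ defines a sheaf on $\overline{Y}$, whose restriction to $Y$ is denoted by $\IY$.
Thus a section $g\in\IY(Y)$ assigns to each $\q\in Y$ an element $g(\q)$ of the localization $\oI_\q$, and is locally
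given by one fraction $P/s$ with $P\in\oI$ and $s\in A/\ida$. Its \emph{value} at $\q$ is
$\overline{g}^{\q}=\sigma_\q(P)/\sigma_\q(s)\in I(\q)$.

\begin{defi}[\cite{wibmer}]
A locally closed set $Y$ is \emph{parametric} if there is a finite set $G_Y\subset\IY(Y)$ such that
\begin{enumerate}
\item $\{\overline{g}^{\q};\ g\in G_Y\}=G(\q)$ for all $\q\in Y$, and
\item for each $g\in G_Y$ the term $\lt(\overline{g}^{\q})$ does not depend on $\q\in Y$.
\end{enumerate}
\end{defi}

The two conditions prescribe all values of the element of $G_Y$ with a given leading term, and regular functions on a
reduced scheme are determined by their values. So $G_Y$ is determined by $Y$.

\begin{lemma}\label{sections}
Let $Y$ be locally closed and irreducible with generic point $\p$. Then $g\mapsto\overline{g}^{\p}$ identifies $\IY(Y)$
with the subset $\bigcap_{\q\in Y}\oI_\q$ of $k(\p)[x]$.
\end{lemma}
\noindent Proof: Here $\ida=\p$, so $\oI=\sigma_\p(I)$ and all its localizations lie in $k(\p)[x]$. Every nonempty open
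subset of $Y$ contains $\p$. Hence a section satisfies $g(\q)=g(\p)=\overline{g}^{\p}$ for all $\q\in Y$. Conversely,
an element of the intersection is a section, because a representation $P/s$ with $s\notin\q$ is valid on the
neighborhood of $\q$ where $s$ does not vanish. \qed

\section{Specializing the generic basis}
\label{secgeneric}

The next lemma is the only computation with leading terms that the main theorem needs.

\begin{lemma}\label{special}
Let $\ida$ be an ideal contained in the prime $\q$, and $\oI$ the image of $I$ in $(A/\ida)[x]$. Suppose that
$P_1,\ldots,P_m\in\oI$ have leading coefficients outside $\q$, and that every term in $\lt(\oI)$ is divisible by some
$\lt(P_i)$. Then $\sigma_\q(P_1),\ldots,\sigma_\q(P_m)$ is a Gr\"{o}bner basis of $I(\q)$.
\end{lemma}
\noindent Proof: Let $0\neq f\in I(\q)$. By (\ref{denom}) there is a $P\in\oI$ such that $\sigma_\q(P)$ is a nonzero
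scalar multiple of $f$. Take one with least leading term, and write $\lt(P)=t\,\lt(P_i)$. If $\lc(P)$ were in $\q$, then
\[\lc(P_i)P-\lc(P)\,t\,P_i\]
would be another such polynomial, with a smaller leading term. So $\lc(P)\notin\q$, and $\lt(f)=\lt(P)$ is divisible by
$\lt(P_i)=\lt(\sigma_\q(P_i))$. \qed

\begin{defi}
For $\p\in\Spec(A)$ let
\[W(\p)=\{\q\in\V(\p);\ s\,G(\p)\subset\sigma_\p(I)\text{ for some } s\in A\sm\q\}.\]
\end{defi}

\noindent This set is open in $\V(\p)$ by its definition, and it contains $\p$ by (\ref{denom}), as $G(\p)$ is finite.

\begin{theo}\label{criterion}
An irreducible locally closed set $Y$ with generic point $\p$ is parametric if and only if $Y\subset W(\p)$. In this
case $G_Y=G(\p)$.
\end{theo}
\noindent Proof: By lemma \ref{sections}, the inclusion $Y\subset W(\p)$ says exactly that $G(\p)\subset\IY(Y)$. If $Y$
is parametric, condition 1 at the point $\p$ reads $G_Y=G(\p)$, so the inclusion holds.

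Conversely, assume the inclusion. Given $\q\in Y$, choose $s\in A\sm\q$ with $s\,G(\p)\subset\oI=\sigma_\p(I)$. The
elements of $s\,G(\p)$ have leading coefficient $s$ and form a Gr\"{o}bner basis of $I(\p)\supset\oI$. By lemma
\ref{special}, the values $\overline{g}^{\q}=\sigma_\q(sg)/\sigma_\q(s)$, $g\in G(\p)$, form a Gr\"{o}bner basis of
$I(\q)$. Each $\overline{g}^{\q}$ is monic, has the same leading term as $g$, and involves only terms of $g$. So this
basis is reduced, and $G(\p)$ satisfies conditions 1 and 2. \qed

\section{Gr\"{o}bner covers}
\label{seccovers}

Fix a locally closed set $L\subset\Spec(A)$. The members of a cover in \cite{wibmer} are pairs $(Y,G_Y)$. As $Y$
determines $G_Y$, we list only the sets.

\begin{defi}[\cite{wibmer}]
A \emph{Gr\"{o}bner cover} of $L$ is a finite set of parametric sets with union $L$. It is
\begin{itemize}
\item \emph{irreducible} if all its members are irreducible;
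\item \emph{locally maximal} if, for each member $Y$, the only parametric set $Y'\subset L$ with
$Y\subset Y'\subset\overline{Y}$ is $Y$;
\item \emph{small} if, for each member $Y$, the points of $Y$ that lie in no other member are dense in $\overline{Y}$.
\end{itemize}
\end{defi}

For $\p\in L$ put
\[U(\p)=W(\p)\cap L.\]
By (\ref{open}) this is an open subset of $\V(\p)$, and it contains $\p$. So by theorem \ref{criterion} it is the largest
parametric subset of $L$ with closure $\V(\p)$.

\begin{lemma}\label{translate}
The irreducible, small and locally maximal Gr\"{o}bner covers of $L$ are exactly the sets $\{U(\p);\ \p\in S\}$, where
$S$ is a finite subset of $L$ such that, for all $\q\in L$,
\begin{equation}\tag{$\ast$}
\q\in S\quad\Longleftrightarrow\quad\q\notin\bigcup_{\p\in S\sm\{\q\}}U(\p).
\end{equation}
\end{lemma}
\noindent Proof: Let $Y\subset L$ be irreducible and parametric with generic point $\p$. The largest parametric subset of
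$L$ between $Y$ and $\overline{Y}$ is $U(\p)$, so local maximality for $Y$ means $Y=U(\p)$. It remains to decide for which
finite $S\subset L$ the sets $U(\p)$, $\p\in S$, form a small cover. Note that they are pairwise distinct, having distinct
closures.

Since $\q\in U(\q)$, these sets cover $L$ if and only if ``$\Leftarrow$'' holds for all $\q\in L$. For $\q\in S$ let $E$
be the set of points of $U(\q)$ that lie in no other member. If $\q\in E$, then $E$ is dense in $\V(\q)$. Otherwise
$\q\in U(\p)$ for some $\p\in S\sm\{\q\}$, and $E$ lies in $\V(\q)\sm U(\p)$, which by (\ref{open}) is a proper closed
subset of $\V(\q)$. So smallness is equivalent to ``$\Rightarrow$''. \qed

\vspace{3mm}

\noindent We come to the main theorem.

\begin{theo}[Wibmer]\label{main}
Every locally closed set $L\subset\Spec(A)$ has exactly one irreducible, small and locally maximal Gr\"{o}bner cover.
\end{theo}
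\noindent Proof: As $U(\p)\subset\V(\p)$, only primes $\p\subsetneq\q$ matter on the right side of $(\ast)$. Thus $(\ast)$
decides whether $\q$ belongs to $S$ from the elements of $S$ of smaller height. By recursion on the height, exactly one
subset $S\subset L$ satisfies $(\ast)$. By lemma \ref{translate} we only have to show that $S$ is finite.

Suppose not. Since $A$ is noetherian, there is a minimal closed set $Z\subset\overline{L}$ such that $Z\cap S$ is
infinite. It is not a union of two smaller closed sets, so $Z=\V(\q)$ for a prime $\q$. As $Z$ meets $L$, (\ref{open})
gives $\q\in L$. By $(\ast)$ we have $\q\in U(\p)$ for some $\p\in S$, possibly $\p=\q$. By (\ref{open}) the set
$Z\sm U(\p)$ is closed and smaller than $Z$, so it contains only finitely many points of $S$. By $(\ast)$ the only point
of $S$ in $U(\p)$ is $\p$. Hence $Z\cap S$ is finite, a contradiction. \qed

\begin{rem}
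Noetherian induction can take the place of heights. For a constructible set $C\subset L$, call $S\subset C$ a solution for
$C$ if $(\ast)$ holds for all $\q\in C$. Let $C\neq\emptyset$ and let $\p$ be a minimal element of $\overline{C}$. Since
$C$ is a finite union of irreducible locally closed sets, $\overline{C}=\bigcup_{\q\in C}\V(\q)$, and so $\p\in C$. The
same formula for $C'=C\sm U(\p)$ gives $\p\notin\overline{C'}$. No $U(\q)$ with $\q\in C\sm\{\p\}$ contains $\p$, so the
solutions for $C$ are exactly the sets $\{\p\}\cup S'$ with $S'$ a solution for $C'$. By induction on $\overline{C}$,
every $C$ has exactly one solution, and it is finite.
\end{rem}

\begin{ex}
We apply $(\ast)$ to example 10 of \cite{wibmer}, with $A=\mathbb{Q}[u,v]$, $L=\Spec(A)$ and
\[I=\langle ux,\ (v^2-1)x^2+x\rangle.\]
In height $0$ the prime $\langle0\rangle$ belongs to $S$. Its basis is $\{x\}$, and $U(\langle0\rangle)$ is the
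complement of $\V(u)$. The only prime of height $1$ outside this set is $\langle u\rangle$. Its basis is
$\{x^2+x/(v^2-1)\}$, and $U(\langle u\rangle)=\V(u)\sm\V(v^2-1)$. In height $2$ the points $\langle u,v-1\rangle$ and
$\langle u,v+1\rangle$ remain. So the cover has four members.
\end{ex}

\subsection{The projective case}

For homogeneous ideals there is a second canonical cover (\cite{wibmer}, theorem 12), on which the algorithm of \cite{mw}
rests. It plays no part in the proof above, but it also follows quickly from lemma \ref{special}, together with the
familiar use of Nakayama's lemma in each degree. For related lifting arguments see \cite{arnold} and \cite{ky}.

\begin{theo}[Wibmer]
Let $I$ be homogeneous and let $T$ be a set of terms such that $Y=\{\q\in L;\ \lt(I(\q))=T\}$ is nonempty. Then $Y$ is
locally closed and parametric.
\end{theo}
\noindent Proof: Put $\ida=\bigcap_{\q\in Y}\q$, so that $\overline{Y}=\V(\ida)$. Let $B=A/\ida$, let $\oI$ be the image of
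$I$ in $B[x]$, and let $N\subset B[x]$ be the $B$-span of the terms outside $T$. The leading coefficient of a nonzero
element of $\oI$ lies outside some $\q\in Y$. Hence $\lt(\oI)\subset T$, and in particular $\oI\cap N=0$.

Let $t_1,\ldots,t_m$ be the minimal elements of $T$ under divisibility. Let $W$ be the open set of all
$\q\in\overline{Y}$ for which there are $s\in B\sm\q$ and $P_1,\ldots,P_m\in\oI$ with
\[P_i-st_i\in N\qquad(i=1,\ldots,m).\]
The only term of $P_i$ in $T$ is $t_i$, so $\lt(P_i)=t_i$ and $\lc(P_i)=s$. For a second choice $s',P_i'$ we have
$s'P_i-sP_i'\in\oI\cap N=0$. Thus the fractions $P_i/s$ define sections $g_i$ over $W$ of the sheaf associated with $\oI$.
By lemma \ref{special} their values at any $\q\in W$ form a Gr\"{o}bner basis of $I(\q)$. The values are monic with leading
terms $t_i$ and have no other terms in $T$, so this basis is $G(\q)$. In particular $W\cap L\subset Y$.

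Conversely, let $\q\in Y$ and $M=B[x]/(\oI+N)$. Division by $G(\q)$ shows that $M\otimes_Bk(\q)=0$. As $I$ is homogeneous,
$M$ is the direct sum of its graded pieces, which are finitely generated $B$-modules. Nakayama's lemma gives $M_\q=0$. So
some $s\in B\sm\q$ annihilates the classes of $t_1,\ldots,t_m$ in $M$, that is, $\q\in W$.

Therefore $Y=W\cap L$ is locally closed, and the restrictions of the $g_i$ to $Y$ show that it is parametric. \qed

\vspace{3mm}

Since $\lt(I(\q))$ is constant on a parametric set, theorem \ref{main} shows that only finitely many $T$ occur. The sets
$Y$ thus form a Gr\"{o}bner cover of $L$.

\subsection*{Conclusion and open questions}

The canonical irreducible Gr\"{o}bner cover consists of the pairs $(U(\p),G(\p))$, where $\p$ runs through the solution of
$(\ast)$. Gr\"{o}bner bases enter only through theorem \ref{criterion}. The rest of the proof applies to any class of
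locally closed sets whose members with generic point $\p$ are the nonempty open subsets of one nonempty open set
$W(\p)\subset\V(\p)$. We have not reproved the further results of \cite{wibmer} on reducible parametric sets, such as
their description by lucky primes, since the main theorem does not need them.

The proof of finiteness gives no estimate. When $A$ is a polynomial ring over a field, one may ask for good bounds on the
number and the degrees of the primes in $S$, in terms of equations for $I$ and $L$.

\end{document}
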